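\documentclass{article}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{propo}[lem]{Proposition}

\newenvironment{lemma}{\begin{lem}\sl }{\end{lem}}
\newenvironment{theorem}{\begin{theo}\sl }{\end{theo}}
\newenvironment{proposition}{\begin{propo}\sl }{\end{propo}}
\newenvironment{proof}{\paragraph*{Proof}}{\par\medskip}
\newcommand\qed{\hfill$\square$}

\newcommand\CC{{\mathcal C}}
\newcommand\OO{{\mathcal O}}
\newcommand\gal{{\mathrm{Gal}}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\SL{{\mathrm{SL}}}
\newcommand\eps\varepsilon
\newcommand\ph\varphi
\newcommand\Q{{\mathbb Q}}
\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\height{{\mathrm h}}
\newcommand\im{{\mathrm {Im}\,}}
\newcommand\spl{{\mathrm{split}}}

\title{Integral $j$-Invariants and Local Heights of Torsion Points}
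\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bilu and Parent bounding the $j$-invariant of $S$-integral points on a modular curve under Runge's condition. It consists in summing the local heights of the $N$-torsion points against one explicit non-negative weight. In level~$N$ it gives ${\height(j)\le 40N^2}$ over any number field, and ${\log|j|\le 70(N-1)}$ over~$\Z$. We also shorten the proof that $X_\spl(p^n)$ has only trivial rational points for large~$p$.

\medskip

AMS 2020 Mathematics Subject Classification 11G18 (primary), 11G05, 11G50 (secondary).
\end{abstract}

\section{Introduction}

Fix an integer ${N\ge2}$ and a subgroup~$G$ of $\GL_2(\Z/N\Z)$. We consider the modular curve~$X_G$, its set of cusps~$\CC$, and the affine curve ${Y_G=X_G\setminus\CC}$. The curve~$X_G$ is \textsl{defined over} a number field~$K$ when~$K$ contains $\Q(\zeta_N)^{\det G}$. Given a finite set~$S$ of places of such a field, containing the infinite ones, we write $Y_G(\OO_S)$ for the set of ${P\in Y_G(K)}$ whose invariant $j(P)$ is an $S$-integer.

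Bilu and Parent~\cite{BP08} bounded these points explicitly when the cusps have more than~$|S|$ Galois orbits. We give a simpler proof of their theorem, which also improves the bounds. Over the rationals the result is the following.

\begin{theorem}
\label{th1}
Let~$X_G$ be defined over~$\Q$, with at least two $\gal(\bar\Q/\Q)$-orbits of cusps. Then every ${P\in Y_G(\Z)}$ satisfies
$$
\log|j(P)|\le 70(N-1).
$$
\end{theorem}

For the general statement, let $\CC(G,K)$ be the set of $\gal(\bar K/K)$-orbits in~$\CC$, and let $\height(P)$ be the absolute logarithmic height of $j(P)$.

\begin{theorem}
\label{tbo}
Let~$X_G$ be defined over a number field~$K$, and let~$S$ be a finite set of places of~$K$, containing the infinite ones, such that ${|\CC(G,K)|>|S|}$. Then every ${P\in Y_G(\OO_S)}$ satisfies
$$
\height(P)\le 40N^2.
$$
\end{theorem}

Under the same hypotheses, the bounds of \cite[Theorems~1.1 and~1.2]{BP08} are, respectively,
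$$
30|G|N^2\log N\qquad\text{and}\qquad s^{s/2+1}\left(|G|N^2\right)^sN({\mathcal R}+30),
$$
where ${s=|S|}$ and ${{\mathcal R}\ge0}$. Since ${70(N-1)\le 17.5N^2<30N^2\log N}$ and ${40N^2<30N^3}$ for ${N\ge2}$, our statements contain theirs.

The proof in~\cite{BP08}, and its revised form in~\cite{BP11a}, follow Runge's method (see~\cite{Bo83}). They use $v$-adic neighborhoods of the cusps, the integrality of Siegel units over $\Z[j]$, the rank theorem of Kubert and Lang~\cite{KL81}, and Cramer's rule to construct a unit vanishing at prescribed cusps. Zywina~\cite{Zy24} replaced the units by functions built from Eisenstein series of weight~$1$, with the help of the Riemann--Roch theorem and Siegel's lemma. He obtained the bound $N^{12}\log N$ for ${N>2}$, which is the best general bound in terms of~$N$ that we know of.

We construct no function on~$X_G$ and work on the elliptic curve attached to~$P$. The local heights of a torsion point add up to zero, and each of them is bounded below by a Bernoulli term, up to an error at the infinite places (Section~\ref{sest}). Runge's condition supplies a character of the $N$-torsion which is not conjugate to any of those occurring in the Bernoulli terms (Section~\ref{scusp}). From this character we write down a bounded non-negative weight which makes all the Bernoulli terms positive at once (Section~\ref{sweight}). Adding up, in Sections~\ref{sproof} and~\ref{sth1}, proves both theorems. Besides the modular description of the points of~$X_G$, we quote only the textbook properties of local heights.

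Several of these ingredients have a history. At a torsion point the local height is $-\log|g|$ for a Siegel function~$g$, so the underlying quantities are those of~\cite{BP08}. Averaging local heights by means of the Fourier series of the Bernoulli polynomial is a technique of Hindry and Silverman~\cite{HS88}; see also~\cite{BaP05}. The M\"obius inversion in our weight is the one by which Hecke~\cite{He27} obtains Eisenstein series attached to a single cusp. Our contribution is to combine them into a non-negative weight. This removes all the linear algebra, and only lower bounds for the local heights are then needed.

In~\cite{BP08} the bounds were applied to Serre's uniformity question~\cite{Se72}. It was shown there that for large~$p$ the curve $X_\spl(p^3)$, and under GRH also $X_\spl(p^2)$, has no rational points besides cusps and CM points; and that a non-CM elliptic curve over~$\Q$ has at most two large primes of split Cartan type. Both results are contained in the later theorem of Bilu and Parent~\cite{BP11b}.

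\begin{theorem}
\label{tsp}
There is an effective absolute constant~$p_0$ such that, for every prime ${p>p_0}$ and every ${n\ge1}$, the set $X_\spl(p^n)(\Q)$ consists of cusps and CM points.
\end{theorem}

(For the small primes see~\cite{BPR13,BDMTV}.) The proof in~\cite{BP11b} combines a Runge bound with the integrality theorem of Mazur, Momose and Merel and with isogeny estimates. In Section~\ref{sspli} we keep the last two inputs, and derive the Runge bound in a few lines from the variation of the height under isogeny, a tool which that proof already needs for another purpose.

\subsection{Notation, conventions}

Let~$M_K$ be the set of places of a number field~$K$, and~$M_K^\infty$ the set of infinite ones. The absolute values~$|\cdot|_v$ extend the standard ones on~$\Q$, and we put ${d_v=[K_v:\Q_v]/[K:\Q]}$. Thus
$$
\height(\alpha)=\sum_{v\in M_K}d_v\log^+|\alpha|_v\quad(\alpha\in K),\qquad \sum_{v\in M_K^\infty}d_v=1.
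$$
For each~$v$ we fix an embedding ${\bar K\hookrightarrow\bar K_v}$ over~$K$. The standard fundamental domain of $\SL_2(\Z)$ is denoted by~$D$. Constants implied by $O(\cdot)$ are absolute and effective.

Let~$B$ be the function on $\R/\Z$ given by
\begin{equation}
\label{efour}
B(x)=x^2-x+\frac16=\frac1{2\pi^2}\sum_{k\in\Z\setminus\{0\}}\frac{e^{2\pi ikx}}{k^2}\qquad(0\le x\le1).
\end{equation}

For an elliptic curve~$E$ over~$K$, a \textsl{character} is a homomorphism ${E[N]\to\R/\Z}$. We denote by~$\Phi$ the set of characters of exact order~$N$. The group $\gal(\bar K/K)$ acts on~$\Phi$ by ${\sigma\ph=\ph\circ\sigma^{-1}}$. The symbol~$\sum_{T\ne0}$ stands for the sum over the non-zero points of $E[N]$.

\section{Estimates for Local Heights}
\label{sest}

Let~$E$ be an elliptic curve over a number field~$K$, with invariant~$j_E$. Let~$S_E$ consist of the infinite places of~$K$ and the finite places with ${|j_E|_v>1}$. For ${v\in S_E}$ we fix a uniformization
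$$
E(\bar K_v)\cong\bar K_v^\times/q^\Z,\qquad t_v:=-\log|q|_v>0.
$$
If~$v$ is finite, this is Tate's uniformization, and ${\log|j_E|_v=t_v}$. If~$v$ is infinite, we take ${q=e^{2\pi i\tau}}$ with ${\tau\in D}$, so that ${t_v\ge\pi\sqrt3}$ and ${|q|<0.0044}$. In this case
$$
|qj_E|\le\left(1+240\sum_{n\ge1}\frac{n^3|q|^n}{1-|q|^n}\right)^3\prod_{n\ge1}\left(1-|q|^n\right)^{-24}<2.1^3\cdot1.12<e^{2.4}.
$$
Hence
\begin{equation}
\label{eht}
\height(j_E)\le\sum_{v\in S_E}d_vt_v+2.4.
\end{equation}
For a point ${T\in E[N]}$ represented by ${u\in\bar K_v^\times}$, put
$$
\ph_v(T)=\frac{\log|u|_v}{\log|q|_v}\bmod\Z.
$$
This is a character, and it takes the value $1/N$ at $q^{1/N}$. Thus ${\ph_v\in\Phi}$.

We use the following properties of N\'eron's local heights ${\lambda_v:E(\bar K_v)\setminus\{0\}\to\R}$. These functions are invariant under isomorphisms and under finite extensions of the base field \cite[Theorem~VI.1.1]{Si94}.

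\begin{enumerate}
\item[(a)] If~$T$ is a non-zero point of~$E$ over a number field ${L\supseteq K}$, then $\sum_{w\in M_L}d_w\lambda_w(T)$ is a finite sum, equal to the canonical height of~$T$. In particular, it is zero when~$T$ is torsion \cite[Theorem~VI.2.1]{Si94}.

\item[(b)] If ${v\notin S_E}$, so that~$E$ has potentially good reduction at~$v$, then ${\lambda_v\ge0}$ \cite[Theorem~VI.4.1]{Si94}.

\item[(c)] If ${v\in S_E}$ and ${T\ne0}$ is represented by~$u$, where ${|u|_v=e^{-t_vx}}$ and ${0\le x<1}$, then
$$
\lambda_v(T)=\frac{t_v}2B(x)-\sum_{n\ge0}\log|1-q^nu|_v-\sum_{n\ge1}\log|1-q^n/u|_v
$$
\cite[Theorems~VI.3.4 and~VI.4.2]{Si94}.
\end{enumerate}

Apply~(a) with ${L=K(E[N])}$ and group together the places above each ${v\in M_K}$. This gives ${\sum_vd_v\sum_\sigma\lambda_v(\sigma T)=0}$ for every non-zero ${T\in E[N]}$, with~$\sigma$ running over $\gal(L/K)$. Therefore every Galois-invariant function ${a:E[N]\to\R}$ satisfies
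\begin{equation}
\label{esum}
\sum_{v\in M_K}d_v\sum_{T\ne0}a(T)\lambda_v(T)=0.
\end{equation}

\begin{proposition}
\label{ploc}
Let ${v\in S_E}$, and let ${a:E[N]\to[0,A]}$ be any function. Then
$$
\sum_{T\ne0}a(T)\lambda_v(T)\ge\frac{t_v}2\sum_{T\ne0}a(T)B\bigl(\ph_v(T)\bigr)-
\begin{cases}
0&\text{if $v$ is finite},\\
A\left(N-1+2N^2/t_v\right)&\text{if $v$ is infinite}.
\end{cases}
$$
\end{proposition}

\begin{proof}
If~$v$ is finite, all the logarithms in~(c) are non-positive, and there is nothing more to prove. If~$v$ is infinite, the inequality ${\log|1-z|\le|z|}$ gives
$$
\lambda_v(T)\ge\frac{t_v}2B\bigl(\ph_v(T)\bigr)-\eps(T),\qquad \eps(T)=\sum_{n\in\Z}e^{-t_v|n+\ph_v(T)|}.
$$
The character~$\ph_v$ takes each value in $N^{-1}\Z/\Z$ exactly~$N$ times, and ${\eps(0)\ge1}$. Hence
$$
\sum_{T\ne0}\eps(T)\le N\sum_{k\in\Z}e^{-t_v|k|/N}-1=N-1+\frac{2N}{e^{t_v/N}-1}\le N-1+\frac{2N^2}{t_v},
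$$
and the result follows. \qed
\end{proof}

\section{Cusps and Characters}
\label{scusp}

We recall the description of the geometric points of~$X_G$ from \cite[IV.3 and~VI.5]{DR73}. (Some authors replace~$G$ by its transpose, which has no effect on our statements.) The curve~$X_G$ comes with an orbit~$Z$ of $\det G$ on the primitive $N$-th roots of unity. A point of $Y_G(\bar K)$ is the isomorphism class of a pair $(E,\alpha)$. Here ${\alpha:(\Z/N\Z)^2\to E[N]}$ is a basis whose Weil pairing lies in~$Z$, and~$\alpha$ is identified with ${\alpha\circ g}$ for ${g\in\pm G}$.

For a cusp, $E$ is replaced by the N\'eron $N$-gon. Up to automorphisms of the polygon, a basis is then determined by its projection~$f$ to the group of components and by its Weil pairing~$\zeta$. So the cusps are the classes $[f,\zeta]$, where ${f:(\Z/N\Z)^2\to N^{-1}\Z/\Z}$ is a surjective homomorphism and ${\zeta\in Z}$. The identifications and the Galois action are
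$$
[f,\zeta]=[f\circ g,\zeta^{\det g}]\quad(g\in\pm G),\qquad \sigma[f,\zeta]=[f,\sigma\zeta]\quad\bigl(\sigma\in\gal(\bar K/K)\bigr).
$$

\begin{lemma}
\label{lcusp}
Let ${P\in Y_G(K)}$ with ${j(P)\ne0,1728}$, and let $E/K$ be an elliptic curve with ${j_E=j(P)}$. Then there is a $\gal(\bar K/K)$-equivariant surjection ${c:\Phi\to\CC}$ such that ${c(-\ph)=c(\ph)}$.
\end{lemma}

\begin{proof}
Represent~$P$ by $(E,\alpha)$, let~$\zeta$ be the Weil pairing of~$\alpha$, and put ${c(\ph)=[\ph\circ\alpha,\zeta]}$. This map is even, and it is surjective because $\det G$ is transitive on~$Z$. Let ${\sigma\in\gal(\bar K/K)}$. Since~$P$ is rational and ${\mathrm{Aut}(E)=\{\pm1\}}$, we have ${\sigma\circ\alpha=\alpha\circ g}$ for some ${g\in\pm G}$. Then ${\sigma\zeta=\zeta^{\det g}}$, and
$$
c(\sigma\ph)=[\ph\circ\alpha\circ g^{-1},\zeta]=[\ph\circ\alpha,\zeta^{\det g}]=\sigma c(\ph).\eqno\square
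$$
\end{proof}

\section{A Non-Negative Weight}
\label{sweight}

In this section~$n$ runs over the positive integers prime to~$N$, and~$\mu$ is the M\"obius function. For ${\psi\in\Phi}$, let~$\psi_n$ be the unique character with ${n\psi_n=\psi}$. We define
$$
a_\psi(T)=\sum_n\frac{|\mu(n)|-\mu(n)\cos\bigl(2\pi\psi_n(T)\bigr)}{n^2}\qquad(T\in E[N]).
$$

\begin{proposition}
\label{pweight}
We have ${0\le a_\psi\le30/\pi^2}$. For every ${\ph\in\Phi}$ other than~$\pm\psi$ we have
$$
\sum_{T\ne0}a_\psi(T)B\bigl(\ph(T)\bigr)=\frac16\sum_n\frac{\mu(n)}{n^2}\ge\frac1{\pi^2}.
$$
\end{proposition}

\begin{proof}
The first assertion holds because ${\sum_n|\mu(n)|/n^2\le\zeta(2)/\zeta(4)=15/\pi^2}$.

Let~$\chi$ be any character. By~(\ref{efour}) and orthogonality on $E[N]$, after removing the term ${B(0)=1/6}$ given by ${T=0}$, we have
\begin{equation}
\label{eorth}
\sum_{T\ne0}\cos\bigl(2\pi\chi(T)\bigr)B\bigl(\ph(T)\bigr)=-\frac16+\frac{N^2}{2\pi^2}\sum_{\substack{k\in\Z\setminus\{0\}\\k\ph=\chi}}\frac1{k^2}.
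\end{equation}
For ${\chi=0}$ the last sum is over the non-zero multiples of~$N$, and the right-hand side vanishes. Hence the terms $|\mu(n)|$ in~$a_\psi$ contribute nothing. Taking ${\chi=\psi_n}$ and putting ${m=nk}$, we find
$$
\sum_{T\ne0}a_\psi(T)B\bigl(\ph(T)\bigr)=\frac16\sum_n\frac{\mu(n)}{n^2}-\frac{N^2}{2\pi^2}\sum_{\substack{m\in\Z\setminus\{0\}\\m\ph=\psi}}\frac1{m^2}\sum_{n\mid m}\mu(n),
$$
all the series being absolutely convergent. If ${m\ph=\psi}$, then~$m$ is prime to~$N$, because~$\psi$ has order~$N$; so the innermost sum is over all the positive divisors of~$m$. Also ${m\ne\pm1}$, because ${\ph\ne\pm\psi}$. The innermost sum is therefore zero. Finally, ${\sum_n\mu(n)/n^2=\prod_{p\nmid N}(1-p^{-2})\ge6/\pi^2}$. \qed
\end{proof}

\section{Proof of Theorem~\ref{tbo}}
\label{sproof}

We may assume that ${j(P)\ne0,1728}$, since ${\log1728<8}$. Let~$E$ and~$c$ be as in Lemma~\ref{lcusp}. As $j(P)$ is an $S$-integer, we have ${S_E\subseteq S}$, and so ${|S_E|<|\CC(G,K)|}$. Some Galois orbit of cusps thus contains no $c(\ph_v)$ with ${v\in S_E}$. Its inverse image~$\Psi$ under~$c$ is a non-empty Galois-stable subset of~$\Phi$ containing none of the characters~$\pm\ph_v$. Put
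$$
a=\frac1{|\Psi|}\sum_{\psi\in\Psi}a_\psi.
$$
This function is Galois-invariant, because ${a_{\sigma\psi}(\sigma T)=a_\psi(T)}$. By Proposition~\ref{pweight},
$$
0\le a\le\frac{30}{\pi^2},\qquad\sum_{T\ne0}a(T)B\bigl(\ph_v(T)\bigr)\ge\frac1{\pi^2}\quad(v\in S_E).
$$
We insert~$a$ in~(\ref{esum}). By~(b), the places outside~$S_E$ give non-negative terms. To the others we apply Proposition~\ref{ploc}. After multiplication by~$2\pi^2$, the outcome is
\begin{equation}
\label{emain}
\sum_{v\in S_E}d_vt_v\le60\sum_{v\in M_K^\infty}d_v\left(N-1+\frac{2N^2}{t_v}\right).
\end{equation}
Now ${N-1\le N^2/4}$, and ${t_v\ge\pi\sqrt3>5}$ at the infinite places. So the right-hand side is at most ${15N^2+24N^2}$, and~(\ref{eht}) gives ${\height(P)\le39N^2+2.4\le40N^2}$. \qed

\section{Proof of Theorem~\ref{th1}}
\label{sth1}

Again we may assume that ${j(P)\ne0,1728}$. The previous section applies with ${K=\Q}$ and ${S=\{\infty\}}$. Write ${t_\infty=(N-1)x}$. Since ${N\le2(N-1)}$, inequality~(\ref{emain}) gives ${x\le60+480/x}$, whence ${x\le30+\sqrt{1380}<67.2}$. By~(\ref{eht}),
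$$
\log|j(P)|\le67.2(N-1)+2.4\le70(N-1).\eqno\square
$$

\section{Split Cartan Structures}
\label{sspli}

We turn to Theorem~\ref{tsp}. A non-cuspidal, non-CM point of $X_\spl(p)(\Q)$ gives an elliptic curve $E/\Q$ with a Galois-stable pair $\{C_1,C_2\}$ of distinct subgroups of order~$p$. We put ${E_i=E/C_i}$ and ${j_i=j_{E_i}}$. Three published results will be used.

\begin{enumerate}
\item[(A)] (Mazur~\cite{Ma78}, Momose~\cite{Mo84}, Merel~\cite{Me07}; see also the appendix of~\cite{BP11b}.) For ${p\ge17}$, every non-cuspidal point of $X_\spl(p)(\Q)$ has its $j$-invariant in~$\Z$.

\item[(B)] (Masser and W\"ustholz~\cite{MW90}, Pellarin~\cite{Pe01}.) Two isogenous elliptic curves~$E'$ and~$E''$ over a number field of degree at most~$2$ are linked by an isogeny of degree $O\bigl((1+\height(j_{E'}))^2\bigr)$.

\item[(C)] (Pazuki \cite[Theorem~1.1]{Pa19}, based on Faltings \cite[Lemma~5]{Fa83}.) If two elliptic curves~$E'$ and~$E''$ over~$\bar\Q$ are linked by an isogeny of degree~$\delta$, then ${|\height(j_{E'})-\height(j_{E''})|\le12\log\delta+O(1)}$.
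\end{enumerate}

The next proposition is, up to the constant in the error term, Theorem~1.1 of~\cite{BP11b}, where it is proved with Siegel units. We compare instead the change of the $q$-parameter under an isogeny with the change of the height. This device is known in other contexts; see for instance \cite[Section~3]{Mo10}.

\begin{proposition}
\label{pspl}
Let ${p\ge3}$, and let~$E$, $C_1$,~$C_2$ be as above, with ${j_E\in\Z}$. Then
$$
\height(j_E)\le2\pi\sqrt p+O(\log p).
$$
\end{proposition}

\begin{proof}
The $q$-expansion of~$j$ shows that ${\log^+|j(z)|=2\pi\,\im z+O(1)}$ for ${\im z\ge\sqrt3/2}$. For any~$z$ in the upper half-plane and any ${\gamma\in\SL_2(\Z)}$ we have ${\im\gamma z\le\max\{\im z,1/\im z\}}$. Hence
\begin{equation}
\label{ejz}
\log^+|j(z)|\le2\pi\max\{\im z,1/\im z\}+O(1).
\end{equation}

Write ${j_E=j(\tau)}$ with ${\tau\in D}$, and put ${y=\im\tau}$, so that ${\height(j_E)=2\pi y+O(1)}$. The numbers~$j_1$ and~$j_2$ are algebraic integers, being roots of the modular equation of level~$p$ at~$j_E$. They are either both rational or conjugate quadratic. In both cases, using~(C),
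\begin{equation}
\label{epair}
\log^+|j_1|+\log^+|j_2|=\height(j_1)+\height(j_2)=4\pi y+O(\log p).
\end{equation}
Each~$j_i$ equals $j(p\tau)$ or $j\bigl((\tau+k)/p\bigr)$ with ${k\in\Z}$. If one of them is $j(p\tau)$, then~(\ref{epair}) gives ${2\pi py\le4\pi y+O(\log p)}$, and ${y=O(1)}$. Otherwise~(\ref{ejz}) and~(\ref{epair}) give ${y\le\max\{y/p,p/y\}+O(\log p)}$, which implies ${y\le\sqrt p+O(\log p)}$. \qed
\end{proof}

\paragraph{Proof of Theorem~\ref{tsp}}
The remaining steps are those of~\cite{BP11b}. Since $X_\spl(p^n)$ maps to $X_\spl(p)$ over~$\Q$, we may take ${n=1}$. Suppose that ${p\ge17}$ and that there is a rational point which is neither a cusp nor a CM point. By~(A) we have ${j_E\in\Z}$, so Proposition~\ref{pspl} and~(C) give ${\height(j_1)=O(\sqrt p)}$.

The composite ${E_1\to E\to E_2}$, where the first map is dual to the projection, is defined over a field of degree at most~$2$. It has degree~$p^2$, and it is cyclic because ${C_1\ne C_2}$. As~$E$ has no CM, this isogeny generates $\mathrm{Hom}(E_1,E_2)$. Every isogeny between~$E_1$ and~$E_2$ thus has degree at least~$p^2$. Now~(B) gives ${p^2=O(p)}$, which bounds~$p$. \qed

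\end{document}
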